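\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}[2]{[\,#1\mid #2\,]}

\title[The D-filtration by splitting]{The D-filtration of the cohomology
  of line bundles on $\SL_3/B$\\[1ex]
  {\footnotesize\mdseries a proof by splitting, and consequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

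\section{Introduction}

\subsection{History and motivation}
Let $G=\SL_3$ over a field of characteristic $p>0$, and let $B$ be a
Borel subgroup. Each weight $\mu$ defines a line bundle on $G/B$, whose
cohomology groups $H^j(\mu)$ are $G$-modules. In contrast with
characteristic zero, they need not be simple, and two of them can be
nonzero at once. The weights for which the latter happens were found by
Griffith (\cite{Gri80}, see also \cite{And79}).

Jantzen (\cite{Jan80}) obtained a $p$-filtration of $H^0(\mu)$ from the
module $\widehat Z(\mu)=\ind_B^{BG_1}(\mu)$, where $G_1$ is the
Frobenius kernel. The submodule structure of $\widehat Z(\mu)$ was
described by Irving (\cite{Irv86}). Later, Donkin (\cite{Don02},
\cite{Don07}) computed the characters of all the $H^j(\mu)$ by a
recursion in which certain bundles of rank two also take part. Character
recursions are now known for incidence correspondences of any dimension
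(\cite{KMRR26}).

In \cite{Liu24}, Liu lifted Donkin's formulas to filtrations of
$G$-modules. They are induced by filtrations of $\widehat Z(\mu)$ that
she calls D-filtrations. Her proof is a comparison of characters. It
first builds auxiliary filtrations of $H^2(\mu)$ in the Griffith region
(\S3), then their analogues for the bundles of rank two (\S4.2), and ends
with an induction on the number of $p$-adic digits of $\mu$ (\S4.5). It
relies on the strong linkage principle and on Griffith's theorem. One
could instead take the required character identities from \cite{Don07},
but the proof would then rest on the computations with tilting modules
made there.

\subsection{Main results}
We give a short proof of the main theorem of \cite{Liu24}, for every $p$,
every weight and every degree. The notation is explained in
Section~\ref{sec:notation} and Definition~\ref{def:D}.

\begin{thm*}[Liu]
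  Let $\mu\in X(T)$, and let
  $0=N_0\subset N_1\subset\cdots\subset N_\ell=\widehat Z(\mu)$ be a
  D-filtration, with quotients
  $N_i/N_{i-1}\cong\widehat L(\nu_i^0)\otimes E_{\delta_i}(\nu_i^1)^{(1)}$,
  $\delta_i\in\{0,\alpha,\beta\}$. Fix $j\geq0$ and put
  $\widetilde N_i=H^j(G/BG_1,N_i)$. The natural maps
  $\widetilde N_{i-1}\to\widetilde N_i$ are injective, and define a
  filtration of $G$-modules
  \[
    0=\widetilde N_0\subset\widetilde N_1\subset\cdots\subset
    \widetilde N_\ell=H^j(\mu),\qquad
    \widetilde N_i/\widetilde N_{i-1}\cong
    L(\nu_i^0)\otimes H^j(E_{\delta_i}(\nu_i^1))^{(1)}.
  \]
\end{thm*}

Whether a map is injective does not depend on the action of $G$, so we
may forget this action. We show that \emph{a D-filtration then splits, as
a filtration of vector bundles on $G/BG_1$} (Theorem~\ref{thm:split}).
The obstructions lie in the groups $\Ext^1$ between its quotients. These
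do not change when all quotients are twisted by one line bundle, so the
size of $\mu$ and its Weyl chamber play no role. What remains is a
statement about six $B$-modules of dimension at most two, and it follows
from Kempf's theorem and the acyclicity of $\cO_{\mathbb P^1}(-1)$. From
\cite{Liu24}, the proof uses only the definition of a D-filtration.

\begin{rmk}
  The splitting technique comes from the study of the Frobenius direct
  image of the structure sheaf, which is the case $\mu=0$. For
  $\SL_3/B$, Hashimoto, Kaneda and Rumynin (\cite{HKR06}) decomposed
  this direct image into bundles forming a strong exceptional
  collection. Up to duality and twist, our six modules give that
  collection, so Lemma~\ref{lem:six} is not new as a statement. The
  splitting of a filtration of an induced module by vanishing of
  $\Ext^1$ is carried out, for instance, in \cite[2.1]{Kan17}. Samokhin
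  (\cite{Sam14}) reaches such decompositions through derived categories,
  and suggests in his introduction that those of other line bundles may
  shed light on the vanishing of cohomology. What we add is the
  observation that one collection and its dual govern all D-filtrations,
  and that Liu's theorem follows at once. No result of these three
  papers is used below.
\end{rmk}

The argument also gives a version of the theorem with coefficients in an
arbitrary $B$-module (Corollary~\ref{cor:twist}). We do not treat the
other results of \cite{Liu24}, namely the two-step filtration of \S3 and
the study of boundary maps in \S5.

\section{Notation and preliminaries}\label{sec:notation}

We keep the conventions of \cite{Liu24}. The field $k$ has characteristic
$p>0$, the subgroup $B$ of $G=\SL_3$ is lower triangular, and $T$ is the
diagonal torus. All modules are finite-dimensional. Weights are written
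$(a,b)\in X(T)$ in the basis of fundamental weights, and a weight also
denotes the corresponding $B$-module of dimension one. The simple roots
are $\alpha=(2,-1)$ and $\beta=(-1,2)$, the roots of $B$ being negative.
We write $P_\alpha,P_\beta\supset B$ for the minimal parabolic subgroups,
and set
\[
  \rho=(1,1),\qquad C=\{(a,b)\mid a,b\geq-1\}.
\]
Each weight is uniquely $\mu=\mu^0+p\mu^1$ with $\mu^0$ restricted, that
is, with both coordinates in $\{0,\dots,p-1\}$.

Let $F\colon G\to G$ be the Frobenius morphism and $G_1$ its kernel, so
that $BG_1=F^{-1}(B)$. Pulling back a $B$-module $M$ along $F$ gives a
$BG_1$-module $M^{(1)}$, and $G$-modules are twisted in the same way. For
$\lambda$ restricted, $\widehat L(\lambda)$ is the restriction to $BG_1$
of the simple $G$-module $L(\lambda)$. We put
$\widehat Z(\mu)=\ind_B^{BG_1}(\mu)$; it is isomorphic to
$\widehat Z(\mu^0)\otimes p\mu^1$.

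Let $V_\alpha\subset L(0,1)$ be the plane with weights $(1,-1)$ and
$(-1,0)$, and let $V_\beta\subset L(1,0)$ be the plane with weights
$(-1,1)$ and $(0,-1)$. They are stable under $P_\alpha$ and $P_\beta$
respectively. Define $B$-modules
\[
  E_0(\nu)=\nu,\qquad
  E_\alpha(\nu)=V_\alpha\otimes(\nu+(-1,1)),\qquad
  E_\beta(\nu)=V_\beta\otimes(\nu+(1,-1)).
\]
For $\delta\in\{\alpha,\beta\}$, the module $E_\delta(\nu)$ is the
nonsplit extension with submodule $\nu-\delta$ and quotient $\nu$. A
module $V$ of dimension two satisfies
$V^*\cong V\otimes(\Lambda^2V)^*$. Since $\Lambda^2V_\alpha=(0,-1)$ and
$\Lambda^2V_\beta=(-1,0)$, we have
\begin{equation}\label{eq:E}
  \begin{aligned}
    E_\alpha(1,-1)&=V_\alpha,&\qquad
    E_\alpha(0,-1)&\cong V_\alpha^*\otimes(-\rho),\\
    E_\beta(-1,1)&=V_\beta,&
    E_\beta(-1,0)&\cong V_\beta^*\otimes(-\rho).
  \end{aligned}
\end{equation}

Put $Y=G/BG_1$. For a $BG_1$-module $N$, let $\cL(N)$ be the associated
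vector bundle on $Y$, and let $H^j(Y,N)$ be its cohomology. For a
$B$-module $M$, let $H^j(M)$ be the cohomology of the associated bundle
on $G/B$. Both are functors with values in $G$-modules. We use four
standard facts.

\begin{enumerate}[(A)]
\item The functor $\cL$ is exact and commutes with tensor products and
  duals (\cite[I.5]{Jan03}). In particular, the extension groups of
  $\cO_Y$-modules, with no equivariance required, are given by
  \[
    \Ext^1_{\cO_Y}(\cL(N),\cL(N'))\cong H^1(Y,N^*\otimes N').
  \]

\item For a $B$-module $M$ and a $G$-module $V$, there are isomorphisms
  of $G$-modules
  \[
    H^j(Y,\ind_B^{BG_1}M)\cong H^j(M),\qquad
    H^j(Y,V\otimes M^{(1)})\cong V\otimes H^j(M)^{(1)}.
  \]
  The first holds because $\ind_B^{BG_1}$ is exact. The second combines
  the tensor identity with the isomorphism $Y\cong G/B$ induced by $F$
  (\cite[I.4.8, I.6.11, II.9.12--13]{Jan03}).

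\item If $\nu\in C$, then $H^j(\nu)=0$ for $j>0$ (Kempf's theorem,
  \cite[II.4.5, II.5.4(a)]{Jan03}).

\item Let $\delta$ be a simple root and $V$ a $P_\delta$-module. If
  $\langle\nu,\delta^\vee\rangle=-1$, then $H^j(V\otimes\nu)=0$ for all
  $j$. Indeed, on each fibre of the $\mathbb P^1$-bundle
  $G/B\to G/P_\delta$, the bundle associated with $V\otimes\nu$ is a sum
  of copies of $\cO(-1)$, so all its direct images vanish.
\end{enumerate}

\section{Splitting a D-filtration}

\subsection{Statement of the splitting theorem}
We first recall the definition of \cite[\S4.1]{Liu24}. Write
$\bar r=p-2-r$, and abbreviate $\widehat L(a,b)\otimes E^{(1)}$ to
$\fa{a,b}{E}$. Every restricted weight $\mu^0$ occurs in exactly one row
of the table below. In it $0\leq r,s\leq p-2$, and in the last two rows
$t=p-3-r-s$ is required to be nonnegative.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
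\begin{tabular}{|l|c|l|}
\hline
type & $\mu^0$ & factors\\
\hline
$\alpha$-$\beta$-singular & $(p-1,p-1)$ & $\fa{p-1,p-1}{(0,0)}$\\
\hline
$\alpha$-singular & $(p-1,s)$ &
  $\fa{p-1,s}{(0,0)}$, $\fa{s,\bar s}{E_\alpha(1,-1)}$,\\
 & & $\fa{\bar s,p-1}{(0,-1)}$\\
\hline
$\beta$-singular & $(r,p-1)$ &
  $\fa{r,p-1}{(0,0)}$, $\fa{\bar r,r}{E_\beta(-1,1)}$,\\
 & & $\fa{p-1,\bar r}{(-1,0)}$\\
\hline
$\gamma$-singular & $(r,\bar r)$ &
  $\fa{r,\bar r}{(0,0)}$, $\fa{\bar r,p-1}{(-1,0)}$,\\
 & & $\fa{p-1,r}{(0,-1)}$, $\fa{r,\bar r}{(-1,-1)}$\\
\hline
$\Delta$ & $(\bar r,\bar s)$ &
  $\fa{\bar r,\bar s}{(0,0)}$, $\fa{s,r}{(0,0)}$,\\
 & & $\fa{t,s}{E_\alpha(1,-1)}$, $\fa{r,t}{E_\beta(-1,1)}$,\\
 & & $\fa{\bar t,\bar r}{(0,-1)}$, $\fa{\bar s,\bar t}{(-1,0)}$,
     $\fa{s,r}{(-1,-1)}$\\
\hline
$\nabla$ & $(r,s)$ &
  $\fa{r,s}{(0,0)}$, $\fa{\bar r,\bar t}{(-1,0)}$,
  $\fa{\bar t,\bar s}{(0,-1)}$,\\
 & & $\fa{s,t}{E_\alpha(0,-1)}$, $\fa{t,r}{E_\beta(-1,0)}$,\\
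 & & $\fa{r,s}{(-1,-1)}$, $\fa{\bar s,\bar r}{(-1,-1)}$\\
\hline
\end{tabular}
\end{center}

\begin{defi}\label{def:D}
  Let $\mu=\mu^0+p\mu^1$. A \emph{D-filtration} of $\widehat Z(\mu)$ is
  a filtration by $BG_1$-submodules whose successive quotients are, in
  some order, the modules
  $\widehat L(a,b)\otimes(E\otimes\mu^1)^{(1)}$, where $\fa{a,b}{E}$
  runs through the row of $\mu^0$. The \emph{type} of $\mu$ is that of
  $\mu^0$.
\end{defi}

\begin{rmk}
  Liu also restricts the order of the quotients, so each of her
  D-filtrations is one in the sense above. She derives their existence
  from the diagrams of \cite{Irv86}. In the main theorem the
  D-filtration is given, and we need its existence only in
  Corollary~\ref{cor:Jantzen}.
\end{rmk}

\begin{thm}\label{thm:split}
  Let $0=N_0\subset\cdots\subset N_\ell=\widehat Z(\mu)$ be a
  D-filtration, and put $Q_i=N_i/N_{i-1}$. For $1\leq i\leq\ell$, the
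  exact sequence
  \begin{equation}\label{eq:ses}
    0\longrightarrow\cL(N_{i-1})\longrightarrow\cL(N_i)
    \longrightarrow\cL(Q_i)\longrightarrow0
  \end{equation}
  splits as a sequence of $\cO_Y$-modules.
\end{thm}

The proof requires one lemma.

\subsection{Six \texorpdfstring{$B$}{B}-modules}
Consider the set
\[
  \cS=\{\,(0,0),\ (-1,0),\ (0,-1),\ (-1,-1),\ V_\alpha,\ V_\beta\,\}.
\]

\begin{lemma}\label{lem:six}
  If $M,M'\in\cS$, then $H^j(M^*\otimes M')=0$ for all $j>0$.
\end{lemma}

\begin{proof}
  A $B$-module has a filtration whose quotients are its weights, and all
  weights of $M'$ lie in $C$. It is therefore enough to show that
  $H^j(M^*\otimes\nu)=0$ for $j>0$ and $\nu=(a,b)\in C$.

  If $M$ has dimension one, then $M^*$ is a dominant weight. Hence
  $M^*\otimes\nu$ lies in $C$, and (C) applies.

  Let $M=V_\alpha$. If $a=-1$, apply (D) to the $P_\alpha$-module
  $V_\alpha^*$. If $a\geq0$, the two weights $(a+1,b)$ and $(a-1,b+1)$
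  of $V_\alpha^*\otimes\nu$ lie in $C$, and (C) applies to both. For
  $M=V_\beta$, exchange the two coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}
Write $Q_i\cong L_i\otimes E_i^{(1)}$ as in Definition~\ref{def:D}, with
$L_i$ a $G$-module and $E_i$ a $B$-module. By the table and \eqref{eq:E},
there are $M_1,\dots,M_\ell\in\cS$ such that
\begin{align*}
  E_i&\cong M_i\otimes\mu^1
    &&\text{for all $i$, if $\mu$ is not of type $\nabla$},\\
  E_i&\cong M_i^*\otimes(\mu^1-\rho)
    &&\text{for all $i$, if $\mu$ is of type $\nabla$}.
\end{align*}
(For the second line, note that $\nu\mapsto-\nu-\rho$ permutes the four
weights belonging to $\cS$.) The common twist cancels in
$E_i^*\otimes E_h$, which is thus isomorphic to $M_i^*\otimes M_h$ in the
first case and to $M_h^*\otimes M_i$ in the second. By (A), (B) and
Lemma~\ref{lem:six}, for all $h$ and $i$,
\[
  \Ext^1_{\cO_Y}(\cL(Q_i),\cL(Q_h))
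  \cong H^1(Y,Q_i^*\otimes Q_h)
  \cong L_i^*\otimes L_h\otimes H^1(E_i^*\otimes E_h)^{(1)}=0.
\]
The bundle $\cL(N_{i-1})$ is filtered by the $\cL(Q_h)$ with $h<i$. It
follows that $\Ext^1_{\cO_Y}(\cL(Q_i),\cL(N_{i-1}))=0$, and so
\eqref{eq:ses} splits.\qed

\section{The filtration of \texorpdfstring{$H^j(\mu)$}{the cohomology}}

\subsection{Proof of the main theorem}\label{sub:main}
Apply $H^j(Y,-)$ to the maps of $BG_1$-modules $N_{i-1}\to N_i\to Q_i$.
This gives a complex of $G$-modules
\[
  0\longrightarrow H^j(Y,N_{i-1})\longrightarrow H^j(Y,N_i)
  \longrightarrow H^j(Y,Q_i)\longrightarrow0.
\]
As a complex of vector spaces, it is the image of \eqref{eq:ses} under an
additive functor. By Theorem~\ref{thm:split}, it is therefore exact. The
modules $\widetilde N_i=H^j(Y,N_i)$ thus form a filtration of
$H^j(Y,\widehat Z(\mu))$ by $G$-submodules, with quotients $H^j(Y,Q_i)$.
Finally, (B) gives
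\[
  H^j(Y,\widehat Z(\mu))\cong H^j(\mu),\qquad
  H^j(Y,Q_i)\cong L(\nu_i^0)\otimes H^j(E_{\delta_i}(\nu_i^1))^{(1)}.
\]
This proves the theorem stated in the introduction.\qed

\begin{rmk}
  For $\ell>1$ the splittings cannot all be $G$-equivariant, since
  $\widehat Z(\mu)$ has a simple socle. This is why the result is a
  filtration of $H^j(\mu)$ and not a direct sum decomposition. The proof
  also shows why the modules $E_\delta(\nu)$ have to be kept whole: the
  group $\Ext^1$ from the line bundle of $\nu$ to that of $\nu-\delta$
  is $H^1(-\delta)\cong k$.
\end{rmk}

\subsection{Consequences}
A split sequence of bundles stays split after tensoring, which gives a
more general statement.

\begin{cor}\label{cor:twist}
  Keep the notation of the main theorem, and let $M$ be any $B$-module.
  For every $j$, the $G$-module $H^j(\mu\otimes M^{(1)})$ has a
  filtration with successive quotients
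  \[
    L(\nu_i^0)\otimes H^j(E_{\delta_i}(\nu_i^1)\otimes M)^{(1)},
    \qquad 1\leq i\leq\ell.
  \]
\end{cor}

\begin{proof}
  Tensor \eqref{eq:ses} with $\cL(M^{(1)})$ and argue as in
  \S\ref{sub:main}, using the tensor identity
  $\widehat Z(\mu)\otimes M^{(1)}\cong\ind_B^{BG_1}(\mu\otimes M^{(1)})$.
\end{proof}

As in \cite[\S4.3]{Liu24}, the case $j=0$ of the main theorem gives back
the $p$-filtration of \cite{Jan80}.

\begin{cor}[Jantzen]\label{cor:Jantzen}
  If $\mu$ is dominant, then $H^0(\mu)$ has a filtration whose quotients
  have the form $L(\lambda)\otimes H^0(\nu)^{(1)}$, with $\lambda$
  restricted and $\nu$ dominant.
\end{cor}

\begin{proof}
  Choose a D-filtration of $\widehat Z(\mu)$. Since $H^0(\nu)=0$ for
  $\nu$ not dominant, it suffices to filter each
  $H^0(E_{\delta_i}(\nu_i^1))$ by modules $H^0(\nu)$ with $\nu\in X(T)$.
  There is nothing to do if $\delta_i=0$, so by symmetry let
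  $\delta_i=\alpha$ and $\nu_i^1=(a,b)$. As $\mu^1$ is dominant, the
  table gives $a\geq0$ and $b\geq-1$. If $a=0$, then
  $E_\alpha(a,b)=V_\alpha\otimes(-1,b+1)$ has no cohomology, by (D). If
  $a\geq1$, then $(a-2,b+1)\in C$, and (C) yields an exact sequence
  \[
    0\longrightarrow H^0(a-2,b+1)\longrightarrow H^0(E_\alpha(a,b))
    \longrightarrow H^0(a,b)\longrightarrow0.\qedhere
  \]
\end{proof}

\end{document}
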